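\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\DII}{\Delta^0_2}
\newcommand{\Halt}{\emptyset'}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\sub}{\subseteq}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\ape}{{}^{\frown}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DA}{\mathord{\downarrow}}
\newcommand{\Tow}{\mathcal T}
\newcommand{\NT}{\mathrm{NonTrack}}
\newcommand{\NTc}{\mathrm{NonTrack}_{\mathrm c}}
\newcommand{\fin}{\mathsf f}
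\newcommand{\rk}{\operatorname{rk}}
\newcommand{\heading}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{The oracles that compute maximal towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tower is a sequence of computable sets that decreases strictly modulo finite
sets. It is maximal if no infinite computable set is almost contained in all
of its members. Lempp, Miller, Nies, and Soskova proved that non-low oracles
and noncomputable c.e.\ sets compute maximal towers, that index guessable
oracles do not, and that $1$-generic $\DII$-sets are index guessable.

We characterize the oracles that compute maximal towers. An oracle~$A$
computes none if and only if, for each $A$-computable sequence of functions,
there is a uniformly computable sequence that agrees with each of its
computable terms up to finitely many errors. The characterization is uniform,
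and so identifies the Medvedev degree of the maximal towers. An equivalent
condition is that~$A$ is index guessable within each $A$-computable time
bound.

We then settle the two implications whose converses were left open by Lempp et
al. Some oracle computes no maximal tower without being index guessable, and
some index guessable oracle is not computable from any $1$-generic set.
Finally, computing no maximal tower is a $\Pi^0_5$-complete property of
$\DII$-indices, so the quantifier complexity of our characterization is
optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many cardinal characteristics of the continuum have counterparts in
computability theory. Instead of asking how large a family with a given
combinatorial property must be, one asks how much computational power is
needed to produce one. For the characteristics in Cicho\'n's diagram, this
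analogy was developed by Rupprecht~\cite{Rupprecht}, by Brendle,
Brooke-Taylor, Ng, and Nies~\cite{BBNN}, and by Greenberg, Kuyper, and
Turetsky~\cite{GKT}. See Blass~\cite{Blass} for the set-theoretic background.

Lempp, Miller, Nies, and Soskova~\cite{LMNS} extended the analogy to the
ultrafilter number~$\mathfrak u$, the independence number~$\mathfrak i$, the
tower number~$\mathfrak t$, and the almost disjointness number~$\mathfrak a$,
working in the Boolean algebra of computable sets. For~$\mathfrak u$
and~$\mathfrak i$ they obtained a complete answer: the oracles that compute
the relevant families are the high ones. For~$\mathfrak t$ and~$\mathfrak a$,
whose analogs are equivalent to each other, they gave sufficient conditions
and a necessary condition, and asked whether the necessary condition is also
sufficient. McDonald~\cite{McD1,McD2} has since added several further problems
to this framework and compared some of them with the problem of maximal
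towers. As far as we know, the questions on towers in~\cite{LMNS} have
remained open. We answer them here.

\subsection{The mass problem \texorpdfstring{$\Tow$}{T} of maximal towers}

By a \emph{sequence} we mean a total function
$S\colon\omega\times\omega\to\omega$. Its \emph{columns} are the functions
$S_n=S(n,\cdot)$. Sets are identified with their characteristic functions, so
a sequence of sets is a special case. A star, as in $=^*$, $\sub^*$,
and~$\le^*$, allows finitely many exceptions. For classes of functions
(\emph{mass problems}) $\mathcal C$ and~$\mathcal D$, we write
$\mathcal C\le_s\mathcal D$ if a single Turing functional maps every member
of~$\mathcal D$ to a member of~$\mathcal C$. This is Medvedev reducibility.

\begin{definition}[\cite{LMNS}]
A \emph{tower} is a sequence~$G$ of computable sets such that $G_0=\omega$
and, for all~$n$, $G_{n+1}\sub^*G_n$ and $G_n\setminus G_{n+1}$ is infinite.
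It is \emph{maximal} if no infinite computable set~$X$ satisfies $X\sub^*G_n$
for all~$n$. The class of maximal towers is denoted by~$\Tow$.
\end{definition}

By \cite[Fact~2.2]{LMNS}, $\Tow$ is Medvedev equivalent to the class of
maximal almost disjoint families of computable sets. All our results therefore
apply to these families as well.

\begin{definition}[\cite{LMNS}]
An oracle~$A$ is \emph{index guessable} if there is a partial
$\Halt$-computable function~$\gamma$ such that $\Phi_e^A=\phi_{\gamma(e)}$
whenever $\Phi_e^A$ is a total computable function.
\end{definition}

The following implications are proved in
\cite[Theorem~3.4, Proposition~2.4, and Theorem~3.1]{LMNS}:
\begin{equation}\label{eq:chain}
\begin{aligned}
\text{computable from a $1$-generic $\DII$-set}
 &\ \Rightarrow\ \text{index guessable}\\
 &\ \Rightarrow\ \text{computes no maximal tower}\\
 &\ \Rightarrow\ \text{low}.
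\end{aligned}
\end{equation}
The third one is strict, since each noncomputable c.e.\ set computes a maximal
tower \cite[Corollary~5.3]{LMNS}. Whether the first two are strict is left
open there. Lempp et al.\ ask about the second in particular, and consider it
unlikely to reverse.

\subsection{The mass problem NonTrack}

The columns of a sequence can all be computable without being uniformly
computable, even after finitely many changes to each of them. We will see that
this failure of uniformity is all that is needed to obtain a maximal tower.

\begin{definition}
A sequence~$R$ \emph{tracks} a sequence~$S$ if~$R$ is computable and
$R_n=^*S_n$ for every~$n$ such that~$S_n$ is computable. We call~$S$
\emph{trackable} if some~$R$ tracks it. Let $\NT$ be the class of sequences
that are not trackable, and let $\NTc$ be the class of those members of $\NT$
all of whose columns are computable.
\end{definition}

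\subsection{The oracles that compute no maximal tower}

Our first result, Theorem~\ref{thm:medvedev}, is that $\Tow\equiv_s\NT$. Thus
an oracle computes no maximal tower exactly when every sequence it computes is
trackable. Theorem~\ref{thm:char} gives further equivalent conditions. One of
them differs from index guessability only in that the guessing procedure may
depend on an $A$-computable bound for the running time. Another is a weakening
of index guessability that Lempp et al.\ had observed to be sufficient for
computing no maximal tower. As an application, analogs of the
pseudointersection number and of towers of functions, of the kind studied
in~\cite{McD2}, have the same Medvedev degree as~$\Tow$
(Corollary~\ref{cor:pt}).

We then show that all the implications in~\eqref{eq:chain} are strict. By
Theorem~\ref{thm:generic}, some index guessable oracle is not computable from
any $1$-generic set, $\DII$ or otherwise. By Corollary~\ref{cor:separation},
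some oracle that computes no maximal tower is not index guessable. So the
dependence on the time bound cannot be removed.

One might still hope for a different characterization that is as simple as the
other three properties in~\eqref{eq:chain}. Theorem~\ref{thm:complete} rules
this out: the set of $\DII$-indices of oracles that compute no maximal tower
is $\Pi^0_5$-complete. In comparison, lowness and index guessability are
$\Sigma^0_4$-properties of $\DII$-indices.

Our notation mostly follows Soare~\cite{Soare}. We let~$\psi_k$ be the $k$-th
partial computable function of two arguments, and~$\Psi_m$ the $m$-th Turing
functional with two arguments. A computation that has converged by stage~$s$
queries its oracle only below~$s$. Tuples and strings are coded by numbers,
and the code of a tuple is at least as large as each of its entries.

\section{The Medvedev degree of \texorpdfstring{$\Tow$}{T}}

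\subsection{Maximal towers and trackability}

\begin{thm}\label{thm:medvedev}
Maximal towers and sequences that are not trackable uniformly compute each
other. More precisely, $\Tow\equiv_s\NTc\equiv_s\NT$.
\end{thm}

We prove three lemmas. The first shows that $\Tow\sub\NTc\sub\NT$, and the
other two give $\Tow\le_s\NTc\le_s\NT$.

\begin{lemma}\label{lem:pseudo}
Let~$G$ be a trackable sequence of computable sets such that
$\bigcap_{i\le n}G_i$ is infinite for each~$n$. Then some infinite computable
set is almost contained in every~$G_n$.
\end{lemma}

\begin{proof}
Let~$R$ track~$G$. For each~$n$, there are infinitely many~$x$ with $R(i,x)=1$
for all $i\le n$. So we can compute $x_0<x_1<\cdots$ such that $R(i,x_n)=1$
whenever $i\le n$. The set $\{x_n\colon n\in\omega\}$ is as required.
\end{proof}

In the proof of \cite[Theorem~3.1]{LMNS}, the elements of a tower code
approximations to the jump of the oracle. We use the same idea to code finite
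parts of an arbitrary sequence.

\begin{lemma}\label{lem:squares}
$\Tow\le_s\NTc$.
\end{lemma}

\begin{proof}
A \emph{square of size~$s$} is a function $u\colon[0,s)\times[0,s)\to\omega$.
Identify the squares with the natural numbers by a computable bijection.
Given $S\in\NTc$, let~$G_n$ be the set of squares~$u$ of some size $s\ge n$
such that $u(i,x)=S(i,x)$ for all $i<n$ and $x<s$. Then~$G$ is computed
uniformly from~$S$, each~$G_n$ is computable, and
$\omega=G_0\supseteq G_1\supseteq\cdots$. The set $G_n\setminus G_{n+1}$
contains a square of each size greater than~$n$. So~$G$ is a tower.

Suppose that~$X$ is infinite and computable, and that $X\sub^*G_n$ for
all~$n$. Then~$X$ contains squares of arbitrarily large size. Let
$R(n,x)=u(n,x)$, where~$u$ is the least member of~$X$ of size greater than
$\max(n,x)$. If~$x$ exceeds the sizes of the finitely many squares in
$X\setminus G_{n+1}$, then $u\in G_{n+1}$, and so $R(n,x)=S(n,x)$. Thus~$R$
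tracks~$S$, a contradiction.
\end{proof}

The third lemma removes the noncomputable columns. We cannot tell which
columns these are. Instead, we let each index~$j$ copy a column~$S_n$ for as
long as a would-be tracking sequence predicts~$S_n$ correctly. After a wrong
prediction,~$j$ may resume copying only when~$\phi_j$ has reproduced~$S_n$ up
to that point.

\begin{lemma}\label{lem:sleep}
There is a Turing functional that maps each sequence~$S$ to a sequence~$S^*$
with computable columns, such that~$S$ is trackable if~$S^*$ is. Hence
$\NTc\le_s\NT$.
\end{lemma}

\begin{proof}
Fix~$k$ and~$n$. We define the columns of~$S^*$ with numbers $\la k,n,j\ra$,
for $j\in\omega$.

Let $t_0=0$. Given~$t_x$, let~$t_{x+1}$ be the least $t>t_x$, if there is one,
such that $\psi_{k,t}(\la k,n,j\ra,t_x)\DA$ for all $j\le x$. If~$t_{x+1}$
exists, let
\[
\theta(x)=\psi_k(\la k,n,j\ra,t_x)-1
\]
for the least $j\le x$ such that $\psi_k(\la k,n,j\ra,t_x)\ne0$, and let
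$\theta(x)=0$ if there is no such~$j$. These definitions do not involve~$S$.
Given~$t$, we can decide whether $t=t_x$ for some~$x$, and if so, we can
compute~$x$ and $\theta\uhr x$. Call~$x$ an \emph{error} if
$\theta(x)\DA\ne S(n,x)$.

For each~$x$ such that~$t_x$ exists, we define whether~$j$ is \emph{awake
at~$x$}. Every~$j$ is awake at~$0$. Suppose that~$j$ is awake at~$x$. If~$x$
is not an error, then~$j$ is awake at $x+1$. If~$x$ is an error, then~$j$ is
next awake at the least $x'>x$ such that $\phi_{j,x'}(z)\DA=S(n,z)$ for all
$z\le x$; if there is no such~$x'$, then it is never awake again. Let
\[
S^*(\la k,n,j\ra,t)=
\begin{cases}
S(n,x)+1&\text{if $t=t_x$ and $j$ is awake at $x$,}\\
0&\text{otherwise.}
\end{cases}
\]
This column is total, and it is computable from~$S_n$ uniformly in $k,n,j$.

We check that the column is computable. This is clear if~$S_n$ is computable,
or if only finitely many~$t_x$ exist. In the remaining case,~$\theta$ is total
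and computable while~$S_n$ is not computable, so there are infinitely many
errors. Choose~$z$ such that $\phi_j(z)$ diverges or differs from $S(n,z)$.
If~$j$ is awake at some $x\ge z$, then it stays awake up to the first error
that is at least~$x$, and it is never awake afterwards. So the column is zero
almost everywhere.

Now suppose that~$\psi_k$ is total and tracks~$S^*$. Then for each~$n$, the
function $\theta=\theta_n$ defined above is total, and
$R(n,x)=\theta_n(x)$ is a computable sequence. Suppose that~$S_n$ is
computable. Any index for~$S_n$ is awake infinitely often. Let~$j$ be the
least number that is awake infinitely often. For all sufficiently large
$x\ge j$, no $i<j$ is awake at~$x$, and~$\psi_k$ agrees with~$S^*$ at
$(\la k,n,i\ra,t_x)$ for every $i\le j$. If~$j$ is awake at such an~$x$, then
$\theta_n(x)=S(n,x)$, and hence~$j$ is also awake at $x+1$. By induction,
there are only finitely many errors. So~$R$ tracks~$S$.
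\end{proof}

This completes the proof of Theorem~\ref{thm:medvedev}.

\subsection{Local forms of index guessability}

The next fact isolates the argument used for \cite[Proposition~2.4]{LMNS}.

\begin{fact}\label{fa:theta}
For each partial $\Halt$-computable function~$\gamma$, there is a partial
computable function~$\theta$ with the following property. If $\gamma(e)$ is
defined and $\phi_{\gamma(e)}$ is total, then $\theta(e,\cdot)$ is total and
$\theta(e,\cdot)=^*\phi_{\gamma(e)}$.
\end{fact}

\begin{proof}
Take a computable function~$f$ such that $\lim_sf(e,s)=\gamma(e)$ whenever
$\gamma(e)$ is defined. Let $\theta(e,x)=\phi_{f(e,s)}(x)$ for the least $s>x$
such that $\phi_{f(e,s),s}(x)\DA$.
\end{proof}

\begin{thm}\label{thm:char}
The following are equivalent for an oracle~$A$.
\begin{enumerate}
\item\label{c1} $A$ computes no maximal tower.
\item\label{c2} Every sequence $S\leT A$ is trackable.
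\item\label{c3} $A$ is low, and for each sequence $S\leT A$ with computable
columns, there is a computable sequence that has every~$S_n$ among its
columns.
\item\label{c4} For each function $h\leT A$, there is a partial
$\Halt$-computable function~$\gamma$ such that $\Phi_e^A=\phi_{\gamma(e)}$
whenever $\Phi_e^A$ is a total computable function and $\Phi_e^A(x)$ halts
within $h(x)$ steps for almost all~$x$.
\item\label{c5} For each sequence $S\leT A$ with computable columns, there is
a function $\gamma\leT\Halt$ such that $S_n=\phi_{\gamma(n)}$ for all~$n$.
\end{enumerate}
\end{thm}

For sequences of sets, condition~\eqref{c5} appears
in~\cite[Section~3.1]{LMNS}, where it is shown to imply~\eqref{c1}.

\begin{proof}
Conditions~\eqref{c1} and~\eqref{c2} are equivalent by
Theorem~\ref{thm:medvedev}.

\eqref{c2}$\Rightarrow$\eqref{c3}. Let $J(n,x)=1$ if $\Phi_n^A(n)$ halts
within~$x$ steps, and $J(n,x)=0$ otherwise. Each column of~$J$ is eventually
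constant. If~$R$ tracks~$J$, then $A'(n)=\lim_xR(n,x)$, so~$A$ is low. For the
second assertion, list all finite variants of the columns of a sequence that
tracks~$S$.

\eqref{c3}$\Rightarrow$\eqref{c5}. If every~$S_n$ is a column of the
computable sequence~$R$, then~$A'$ can find from~$n$ the least~$i$ with
$S_n=R_i$. Since~$A$ is low, so can~$\Halt$.

\eqref{c2}$\Rightarrow$\eqref{c4}. Let $S(e,x)=\Phi_e^A(x)$ if this
computation halts within $h(x)$ steps, and $S(e,x)=0$ otherwise. Let~$R$
track~$S$. On input~$e$, search for a finite variant~$f$ of~$R_e$ such that
there is no~$x$ with $\Phi_e^A(x)\DA\ne f(x)$, and let $\gamma(e)$ be an index
for~$f$. We have seen that~$A$ is low, so~$\Halt$ can carry out this search.
If~$e$ is as in~\eqref{c4}, then $\Phi_e^A=^*S_e=^*R_e$. Hence the search
succeeds, and $f=\Phi_e^A$.

\eqref{c4}$\Rightarrow$\eqref{c5}. Take a computable function~$e$ with
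$\Phi^A_{e(n)}=S_n$. Apply~\eqref{c4} to the function~$h$ whose value at~$x$
is the longest running time of $\Phi^A_{e(n)}(x)$ for $n\le x$.

\eqref{c5}$\Rightarrow$\eqref{c1}. By Fact~\ref{fa:theta}, every tower
$G\leT A$ is trackable. By Lemma~\ref{lem:pseudo}, it is not maximal.
\end{proof}

\subsection{Pseudointersections and towers of functions}

McDonald~\cite{McD2} considers analogs of the pseudointersection
number~$\mathfrak p$ and of towers of functions. He places them below~$\Tow$
in the Muchnik (that is, nonuniform) ordering, and lists these relations as
not known to be strict. We use the following formulations. Let~$\mathcal P$ be
the class of sequences of computable sets all of whose finite intersections
are infinite, such that no infinite computable set is almost contained in
every column. Let $\mathcal{TF}$ be the class of sequences~$F$ of unbounded
computable functions with $F_{n+1}\le^*F_n$ for all~$n$, such that no
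unbounded computable~$f$ satisfies $f\le^*F_n$ for all~$n$.

\begin{cor}\label{cor:pt}
$\mathcal P\equiv_s\Tow\equiv_s\mathcal{TF}$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:pseudo}, $\Tow\sub\mathcal P\sub\NT$. So the first
equivalence follows from Theorem~\ref{thm:medvedev}.

Given $G\in\Tow$, let $F(n,x)=x\cdot G(n,x)$. If~$f$ is unbounded and
$f\le^*F_n$ for all~$n$, then $\{x\colon f(x)>0\}$ is infinite and almost
contained in each~$G_n$, so~$f$ is not computable. Thus $F\in\mathcal{TF}$. It
remains to show that $\mathcal{TF}\sub\NT$. Suppose that~$R$ tracks
$F\in\mathcal{TF}$. Since $\min_{i\le n}R_i=^*F_n$ is unbounded, we can
compute $x_0<x_1<\cdots$ with $R(i,x_n)\ge n$ for all $i\le n$. Let
$f(x_n)=n$, and let~$f$ be zero elsewhere. Then~$f$ contradicts
$F\in\mathcal{TF}$.
\end{proof}

The first equivalence matches the theorem of Malliaris and Shelah~\cite{MS}
that $\mathfrak p=\mathfrak t$.

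\section{Index guessability and genericity}

In this section we show that the first implication in~\eqref{eq:chain} is
strict. Slaman and Solovay~\cite{SS} proved that a noncomputable oracle adds
no power to EX-learning exactly when it is~$\DII$ and of $1$-generic degree.
So the theorem also separates index guessability from EX-triviality.

\begin{thm}\label{thm:generic}
There is an index guessable set~$A$ that is not computable from any
$1$-generic set.
\end{thm}

\begin{proof}
Let~$V_i$ be the $i$-th c.e.\ set of binary strings; the strings in~$V_{i,s}$
have length at most~$s$. We build $A=\lim_sA_s$, where $A_s\sub[0,s)$,
together with a c.e.\ set of \emph{killed} strings, none of which is an
initial segment of~$A$. The requirements are
\begin{align*}
D_j&\colon A\ne\phi_j,\\
K_i&\colon\text{if infinitely many initial segments of $A$ are in $V_i$,}\\
   &\qquad\text{then some member of $V_i$ is killed,}\\
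N_{e,j}&\colon\text{$\Phi_e^A\ne\phi_j$, or the final guess of $N_{e,j}$
   equals $\Phi_e^A$ if the latter is total.}
\end{align*}
They are arranged effectively in a priority order of type~$\omega$. The use of
the~$K_i$ to avoid the $1$-generic sets comes from the $\Sigma_1$-dense sets
of Chong and Downey~\cite{CD1,CD2}.

The strategy for $N_{e,j}$ builds its guess by copying~$\Phi_e^{A_s}$. It
keeps in \emph{reserve} one finite set that produces everything it has copied
so far. If the guess turns out to be wrong, then the reserve and the current
set give different values of~$\Phi_e$, and one of them will serve to
diagonalize against~$\phi_j$. The strategy for~$K_i$ has to spare only a
bounded number of reserves, which it can do once~$V_i$ contains a large enough
antichain.

\heading{Construction.}
Write $\Phi_e^{X}[s]$ for the longest string of the form
$\la\Phi^X_{e,s}(0),\dots,\Phi^X_{e,s}(l-1)\ra$ with $l\le s$. At first, all
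requirements $D_j$ and $N_{e,j}$ are in their initial state and have no
reserve. The following actions are available at stage~$s$.
\begin{itemize}
\item[(D1)] If~$D_j$ is in its initial state, it takes the witness $x=s$ and
the reserve $B=A_s\cup\{s\}$.
\item[(D2)] If the last action of~$D_j$ since it was initialized is~(D1), and
$\phi_{j,s}(x)\DA=0$, it sets $A_{s+1}=B$.
\item[(N1)] If $N_{e,j}$ is in its initial state, it starts guessing. Its
guess~$\rho$ is the empty string, and its reserve is $B=A_s$.
\item[(N2)] If $N_{e,j}$ is guessing and~$\rho$ is incomparable with
$\Phi_e^{A_s}[s]$, it stops guessing and keeps~$B$. It picks an~$x$ at which
the two strings differ, and records $a=\Phi_{e,s}^{A_s}(x)$.
\item[(N3)] If the last action of $N_{e,j}$ since it was initialized is~(N2),
and $\phi_{j,s}(x)\DA=a$, it sets $A_{s+1}=B$.
\item[(K)] If~$K_i$ has never acted, and some $\sigma\in V_{i,s}$ is not an
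initial segment of~$A_s$ or of any reserve of higher priority, then it kills
such a~$\sigma$.
\end{itemize}
At the beginning of stage~$s$, each $N_{e,j}$ that is guessing checks whether
$\Phi_e^{A_s}[s]$ properly extends~$\rho$. If so, it replaces~$\rho$ by this
string and~$B$ by~$A_s$. This update does not count as an action. Then the
requirement of highest priority that can act does so, and all $D$- and
$N$-requirements of lower priority return to their initial state, discarding
their reserves. Unless the action is~(D2) or~(N3), we let $A_{s+1}=A_s$.

\heading{Verification.}
A requirement acts at most three times after the last action of higher
priority, so each requirement acts only finitely often. Every $D$- or
$N$-requirement acts at least once after the last action of higher priority.

\begin{claim}\label{cl:freeze}
If a $D$- or $N$-requirement acts for the last time at stage~$s$, then~$A_u$
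agrees with~$A_{s+1}$ on $[0,s]$ for all $u>s$. Hence $A=\lim_sA_s$ exists.
\end{claim}

After stage~$s$, only requirements of lower priority act, and at the end of
stage~$s$ they have no reserves. A reserve created at a stage $u>s$ is
either~$A_u$ or $A_u\cup\{u\}$, and the current set changes only by being
replaced by the reserve of the acting requirement. By induction on $u>s$, the
set~$A_u$ and all reserves of lower priority agree with~$A_{s+1}$ on $[0,s]$.
The limit exists because last actions occur at arbitrarily late stages.

\begin{claim}
No initial segment of~$A$ is killed, and all $D_j$ and~$K_i$ are met.
\end{claim}

By induction on the stages, no killed string is an initial segment of the
current set or of a current reserve. Indeed,~(K) spares the current set and
all reserves that survive it, while a new reserve at stage~$s$ has the same
initial segments of length at most~$s$ as~$A_s$. This gives the first
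assertion. By Claim~\ref{cl:freeze}, each~$D_j$ is met at its final witness,
so~$A$ is not computable.

Suppose that~$V_i$ contains infinitely many initial segments of~$A$. For
each~$l$, some member of~$V_i$ extends $A\uhr l$ without being an initial
segment of~$A$, since otherwise~$A$ would be computable. Applying this to
larger and larger~$l$, we get an infinite antichain in~$V_i$. Let~$b$ be the
number of requirements of higher priority than~$K_i$. For all large~$s$, the
set $V_{i,s}$ contains an antichain of size $b+2$, and each of the at most
$b+1$ sets that~$K_i$ must spare extends at most one of its members. So~$K_i$
eventually acts.

\begin{claim}
$A$ is index guessable.
\end{claim}

Consider the last action of $N_{e,j}$, and apply Claim~\ref{cl:freeze}. If the
action is~(N2), then $\Phi_e^A(x)=a$, while $\phi_j(x)$ does not converge
to~$a$. If it is~(N3), then $\Phi_e^A(x)=\rho(x)\ne a=\phi_j(x)$. In both
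cases, $\Phi_e^A\ne\phi_j$.

Suppose that the last action is~(N1), at stage~$s$. The later guesses form an
increasing chain. Their union, the \emph{final guess}, is a partial computable
function with an index computable from $e$, $j$, and~$s$. Assume
that~$\Phi_e^A$ is total. For each~$l$ and all large~$u$, the string
$\Phi_e^{A_u}[u]$ extends $\Phi_e^A\uhr l$. It is comparable with~$\rho$
because~(N2) does not apply. So~$\rho$ extends $\Phi_e^A\uhr l$ after the
update at stage~$u$. Thus the final guess equals~$\Phi_e^A$.

The oracle~$\Halt$ can find the last action of any given $N_{e,j}$. On
input~$e$, it searches for a~$j$ such that this action is~(N1), and outputs an
index for the final guess. If $\Phi_e^A$ is total and computable, then the
search succeeds, since any~$j$ with $\phi_j=\Phi_e^A$ qualifies. The output is
then correct. This proves the claim.

\smallskip
Finally, suppose that $A=\Gamma^G$ for a $1$-generic set~$G$. For a binary
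string~$\tau$, let~$\Gamma^\tau$ be the longest binary string that~$\Gamma$
computes from~$\tau$ within~$|\tau|$ steps. The set~$W$ of all~$\tau$ such
that~$\Gamma^\tau$ extends a killed string is c.e., and it contains no initial
segment of~$G$. So some $\tau_0\prec G$ has no extension in~$W$. The c.e.\ set
$\{\Gamma^\tau\colon\tau\succeq\tau_0\}$ then has no killed member, although
it contains infinitely many initial segments of~$A$. This contradicts the
requirements~$K_i$.
\end{proof}

\section{The complexity of computing no maximal tower}

Our remaining two results are derived from one construction.

\subsection{Controlling maximal towers below a
\texorpdfstring{$\DII$}{Delta-2}-set}

\begin{thm}\label{thm:tree}
From an index for a uniformly $\Pi^0_2$ family of sets $I_0,I_1,\dots$, one
can effectively obtain a computable approximation to a $\DII$-set~$A$ with the
following properties.
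\begin{enumerate}
\item[(a)] If some~$I_m$ is infinite, then~$A$ computes a maximal tower.
\item[(b)] If every~$I_m$ is finite, then~$A$ computes no maximal tower.
\item[(c)] If every~$I_m$ is finite and $\bigcup_mI_m$ is infinite, then~$A$
is not index guessable.
\end{enumerate}
\end{thm}

\begin{proof}
Fix uniformly c.e.\ sets $C_{m,i}$ such that $i\in I_m$ if and only if
$C_{m,i}$ is infinite. We build $A=\lim_sA_s$, where $A_s\sub[0,s)$, and a
Turing functional~$\Delta$ with two arguments. There are two kinds of
requirements, where $k\le i$:
\begin{align*}
N_m&\colon\text{if $\Psi_m^A$ is total, then it is trackable,}\\
P_{m,i,k}&\colon\text{if $i\in I_m$, then for some $c$, the function
   $\Delta^A(c,\cdot)$ is total and computable,}\\
   &\qquad\text{and $\psi_k(c,\cdot)$ is partial or
   $\psi_k(c,\cdot)\ne^*\Delta^A(c,\cdot)$.}
\end{align*}
If all~$I_m$ are finite, we meet all of them. If~$m$ is least such that~$I_m$
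is infinite, we meet the requirements $P_{m,i,k}$ for this~$m$, with columns
that belong to a single $A$-computable sequence.

\heading{The intuitive strategies.}
A strategy for $P_{m,i,k}$ works on a column~$c$. It chooses a
\emph{candidate}~$y$ outside~$A$, and $\Delta^A(c,y)=0$ as long as~$y$ stays
outside. When $\psi_k(c,y)$ converges, it \emph{attacks} by putting~$y$
into~$A$. This leaves $\Delta^A(c,y)$ undefined until one of two things
happens. If the candidate is \emph{confirmed}, then the value becomes
$\psi_k(c,y)+1$, and~$y$ must stay in~$A$ so that the column is computable. If
the candidate is \emph{cancelled}, then the value is~$0$ again, and $A(y)$ no
longer matters to the column.

A strategy for~$N_m$ tracks $\Psi_m^A$ by copying the values it sees. Before
confirming~$y$, a $P$-strategy of lower priority waits for the computations
of~$\Psi_m$ to recover from the attack. If the copied values are unchanged,
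the confirmation does no harm. If a value in column~$n$ has changed, we can
cancel~$y$. The old and the new oracle then both remain usable, and one of
them ensures that column~$n$ of~$\Psi_m^A$ differs from a given~$\phi_j$. This
diagonalization is performed by a \emph{module}. The method works
because~$\Psi_m^A$ is total: it has to recover before it learns whether~$y$
will be confirmed.

For~(a), the strategies for a fixed~$m$ have to produce a total sequence. So
they all confirm at visits to one node of a tree, their \emph{mother}, and do
not wait for the $N$-strategies that lie between the mother and themselves.
Those $N$-strategies are started anew below the infinitary outcome of the
$P$-strategy, as is usual in $\emptyset'''$-arguments (see
\cite[Chapter~XIV]{Soare}).

\heading{The tree.}
The nodes are the finite strings over $\{\infty,\fin\}$. We write
$\delta<_L\beta$ if $\nu\ape\infty\preceq\delta$ and
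$\nu\ape\fin\preceq\beta$ for some~$\nu$. By recursion, we give each
node~$\nu$ a task and a list $M(\nu)=(\mu_0,\dots,\mu_{d-1})$ of nodes with
$\mu_0\prec\dots\prec\mu_{d-1}\preceq\nu$. The root has the empty list.
\begin{itemize}
\item If~$|\nu|$ is even, then~$\nu$ is an \emph{$N_d$-node}. For either
outcome~$o$, the list $M(\nu\ape o)$ is $(\mu_0,\dots,\mu_{d-1},\nu\ape o)$.
\item Suppose that $|\nu|=2\la m,i,k,z\ra+1$, where $m<d$ and $k\le i$, and
that there is no $P_{m,i,k}$-node~$\beta$ with $\mu_m\preceq\beta\prec\nu$.
Then~$\nu$ is a \emph{$P_{m,i,k}$-node} with \emph{mother}~$\mu_m$. We let
$M(\nu\ape\fin)=M(\nu)$ and $M(\nu\ape\infty)=(\mu_0,\dots,\mu_m)$.
\item Any other node is \emph{idle} and passes its list to its successors.
\end{itemize}
An entry of a list keeps its position until it is deleted, and it does not
return after that.

\heading{Ranks, columns, and priorities.}
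At any time, a $P$-node~$\beta$ has the following data. Here~$\delta_t$ is the
node defined at stage~$t$ of the construction.
\begin{itemize}
\item Its \emph{rank} $\rk(\beta)$ is $\la\beta,t\ra$, where~$t$ is the last
stage so far with $\delta_t<_L\beta$, or $t=0$ if there is none.
\item Its \emph{column} is $\la\beta,t'\ra$, where~$t'$ is the last stage so
far at which~$\beta$ was restarted, or $t'=0$ if there is none.
\item Its \emph{priority} is $2\la\rk(\beta),v\ra+1$, where~$v$ is the number
of confirmations that~$\beta$ has made so far.
\item It has at most one candidate.
\end{itemize}
To \emph{restart}~$\beta$ is to cancel its candidate, if any, and to update
its column. A number is \emph{protected by~$\beta$} if~$\beta$ has confirmed
it since it was last restarted.

For each $N$-node~$\alpha$ and all $n,j$, there is a module $(\alpha,n,j)$ of
priority $2\la\alpha,n,j\ra$. A module is either \emph{free}, as it is
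initially, or it stores a triple $(\sigma,x,a)$. A smaller number means a
higher priority.

\heading{Construction.}
Let $A_0=\emptyset$. Let $\ell_m(s)$ be the largest $\ell\le s$ such that
$\Psi_{m,s}^{A_s}(n,x)\DA$ for all $n,x<\ell$. Stage~$s$ has three steps.

\emph{Step~1.} Define a node~$\delta_s$ of length~$s$, starting at the root.
An $N_m$-node~$\alpha$ has outcome~$\infty$ if $\ell_m(s)>\ell_m(u)$ for all
$u<s$ with $\alpha\ape\infty\preceq\delta_u$. A $P$-node has outcome~$\infty$
if it has no candidate. In all other cases the outcome is~$\fin$. We call~$s$
a \emph{$\nu$-stage} if $\nu\preceq\delta_s$.

\emph{Step~2.} Update the rank of each $P$-node~$\beta$ with
$\delta_s<_L\beta$, and restart it.

\emph{Step~3.} A $P_{m,i,k}$-node~$\beta$ with column~$c$ has the following
actions available.
\begin{description}
\item[Choose] If~$s$ is a $\beta$-stage and~$\beta$ has no candidate, make~$s$
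its candidate.
\item[Attack] If~$\beta$ has a candidate~$y$ that has not been attacked,
$\psi_{k,s}(c,y)\DA$, and $|C_{m,i,s}|>y$, let $A_{s+1}=A_s\cup\{y\}$.
\item[Confirm] If~$\beta$ has a candidate~$y$ that has been attacked, and the
mother of~$\beta$ is an initial segment of~$\delta_s$, confirm~$y$. It ceases
to be a candidate.
\end{description}
A module $(\alpha,n,j)$ of priority~$p$, where~$\alpha$ is an $N_m$-node, has
the following actions available.
\begin{description}
\item[Take] Suppose that the module is free, that~$s$ is an
$\alpha\ape\infty$-stage other than the first, and that~$u$ is the previous
one. Let $\sigma=A_u\uhr u$. Suppose also that the following hold.
\begin{itemize}
\item[(T1)] $n<\ell_m(u)$, and
$\Psi_{m,u}^{A_u}(n,x)\ne\Psi_{m,s}^{A_s}(n,x)$ for some $x<\ell_m(u)$.
\item[(T2)] If~$r$ is the last stage so far with an action of priority higher
than~$p$, then $\sigma(y)=A_s(y)$ for all $y<u$ with $y\le r$.
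\item[(T3)] $\sigma(y)=1$ for each $y<u$ that is protected by a $P$-node of
rank at most~$p$.
\end{itemize}
Then store $(\sigma,x,a)$, where~$x$ is least as in~(T1) and
$a=\Psi_{m,s}^{A_s}(n,x)$, and restart all $P$-nodes of rank greater than~$p$.
\item[Switch] If the module stores $(\sigma,x,a)$, has not switched since it
stored this triple, and $\phi_{j,s}(x)\DA=a$, let~$A_{s+1}$ be~$A_s$ with its
first~$|\sigma|$ bits replaced by~$\sigma$.
\end{description}
If some action is available whose priority number is at most~$s$, perform the
one with the least such number~$q$. Then free all modules of priority lower
than~$q$, and cancel the candidates of all $P$-nodes of priority lower
than~$q$. Unless an attack or a switch was performed, let $A_{s+1}=A_s$. This
ends stage~$s$.

\smallskip
We define $\Delta^X(c,y)$ as follows. Suppose that $y\in X$ and that at
stage~$y$, a $P_{m,i,k}$-node with column~$c$ chose~$y$ as its candidate. Wait
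until~$y$ is cancelled or confirmed. Output~$0$ in the first case, and
$\psi_k(c,y)+1$ in the second. For all other $X$, $c$, and~$y$, output~$0$.

\heading{Verification.}
The priority of a $P$-node does not change while it keeps a candidate, so we
may speak of the priority of a candidate. A candidate of priority~$q$ is
cancelled only by an action of higher priority or by a change of rank. For, a
module of priority~$p$ restarts~$\beta$ only if $p<\rk(\beta)$, and
$\rk(\beta)<q$.

\begin{claim}\label{cl:finite}
For each~$q$, only finitely many actions have priority~$q$.
\end{claim}

By induction, consider the stages after the last action of higher priority. A
module can then take once and switch once. An odd number~$q$ is the priority
of at most one $P$-node, which never has priority~$q$ again once it confirms
or its rank changes. So this node can choose, attack, and confirm at most once
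each with priority~$q$. This proves the claim.

It follows that an action of a fixed priority is available at only finitely
many stages: at any large such stage, an action of the same or higher priority
would be performed.

\begin{claim}\label{cl:restraint}
Suppose that an action of priority~$q$ is performed at stage~$s$, and that all
actions at stages strictly between~$s$ and~$w$ have lower priority. Then~$A_w$
agrees with~$A_{s+1}$ on $[0,s]$. Hence $A=\lim_sA_s$ exists.
\end{claim}

We use induction on~$w$. A candidate of lower priority that is attacked after
stage~$s$ was chosen after stage~$s$, so it is greater than~$s$. A module of
lower priority that switches after stage~$s$ took its string~$\sigma$ at a
stage $s'>s$. By~(T2),~$\sigma$ agrees with~$A_{s'}$ on the part of $[0,s]$
where it is defined. So neither action changes the set on $[0,s]$.

To see that $A_s(x)$ converges, we may assume that there is an action after
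stage~$x$. Apply the first assertion to the last of those actions after
stage~$x$ that have the highest priority.

\begin{claim}\label{cl:protect}
At each stage, a candidate belongs to the current set if and only if it has
been attacked, and every protected number belongs to the current set.
\end{claim}

A candidate~$y$ is not in~$A_{y+1}$. No action of higher priority occurs while
it remains a candidate. So the first assertion follows by applying
Claim~\ref{cl:restraint} to the choice of~$y$ and to the attack on~$y$.

In particular, a number is in the current set when it is confirmed. It could
only be removed by a switch. Suppose that a module of priority~$p$
takes~$\sigma$ at stage~$s$ and switches to it at stage~$w$. There is no
action of higher priority in between. Hence each number confirmed in between
was chosen after stage~$s$, and is greater than~$|\sigma|$. So if
$y<|\sigma|$ is protected by~$\beta$ at stage~$w$, then~$\beta$ protected~$y$
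at stage~$s$ and was not restarted at that stage. Thus $\rk(\beta)\le p$ at
stage~$s$, and $\sigma(y)=1$ by~(T3). This proves the claim.

\smallskip
Let~$g$ be the true path, that is, the leftmost path such that there are
infinitely many $\nu$-stages for each $\nu\prec g$.

\begin{claim}\label{cl:P}
Let $\beta\prec g$ be a $P_{m,i,k}$-node. Then~$\beta$ has a final column~$c$.
If $i\in I_m$ and $\psi_k(c,\cdot)$ is total, then~$\beta$ confirms infinitely
many numbers. If $i\notin I_m$, then $\beta\ape\fin\prec g$.
\end{claim}

There are only finitely many~$s$ with $\delta_s<_L\beta$, so the rank
of~$\beta$ settles. After that, only finitely many modules can
restart~$\beta$, and each does so finitely often. Hence~$\beta$ has a final
column~$c$.

Suppose that~$\beta$ confirms only finitely many numbers. Then its priority
settles, and so from some stage on it has no action available. As there are
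infinitely many $\beta$-stages, it has a permanent candidate~$y$, and thus
$\beta\ape\fin\prec g$. This candidate is never attacked, because the mother
of~$\beta$ lies on~$g$. So $\psi_k(c,y)$ diverges or $|C_{m,i}|\le y$. This
gives the second assertion. For the third, note that if $i\notin I_m$, then
$C_{m,i}$ is finite, and~$\beta$ attacks only finitely many numbers.

\begin{claim}\label{cl:Delta}
Let~$\beta$ be a $P_{m,i,k}$-node whose mother lies on~$g$. Then
$\Delta^A(c,\cdot)$ is total and computable for each $c=\la\beta,t\ra$. If
moreover $\beta\prec g$ and $i\in I_m$, then the final column of~$\beta$
witnesses $P_{m,i,k}$.
\end{claim}

If a candidate~$y$ of~$\beta$ is neither cancelled nor confirmed, then it is
never attacked, since otherwise its confirmation would be available infinitely
often. So $y\notin A$ by Claim~\ref{cl:protect}. Hence $\Delta^A(c,\cdot)$ is
total.

If only finitely many candidates are chosen for column~$c$, then
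$\Delta^A(c,\cdot)$ is zero almost everywhere. Otherwise,~$c$ is the final
column of~$\beta$. Every candidate chosen for it is eventually cancelled or
confirmed, and the confirmed ones are protected forever, so they are in~$A$.
Thus $\Delta^A(c,\cdot)=\Delta^\omega(c,\cdot)$, which is computable.

If $\beta\prec g$, $i\in I_m$, the column~$c$ is final, and $\psi_k(c,\cdot)$
is total, then Claim~\ref{cl:P} gives infinitely many~$y$ with
$\Delta^A(c,y)=\psi_k(c,y)+1$. This proves the last assertion.

\begin{claim}\label{cl:mother}
Suppose that $I_0,\dots,I_{m-1}$ are finite. Then there is a node
$\mu\prec g$ that is in position~$m$ of $M(\nu)$ whenever
$\mu\preceq\nu\prec g$. For all $k\le i$, there is exactly one
$P_{m,i,k}$-node~$\beta$ with $\mu\preceq\beta\prec g$, and its mother
is~$\mu$.
\end{claim}

Assume the claim for all $m'<m$. Far enough along~$g$, the first~$m$ entries
of the list are constant. An entry in position~$m$ can be deleted only at the
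outcome~$\infty$ of a $P_{m',i,k}$-node with $m'<m$. By Claim~\ref{cl:P}, if
this happens on~$g$, then $k\le i\in I_{m'}$. There are finitely many such
triples $(m',i,k)$, and by the inductive hypothesis each is assigned to only
finitely many nodes on~$g$. Beyond all these nodes, the next node of even
length fills position~$m$ if it is vacant, and the entry is never deleted.
This gives~$\mu$. The second assertion follows from the definition of the
tasks, since the numbers $2\la m,i,k,z\ra+1$ are unbounded as~$z$ varies.

\begin{claim}\label{cl:N}
If every~$I_m$ is finite, then every~$N_m$ is met.
\end{claim}

Suppose that $\Psi_m^A$ is total. Take~$\mu$ as in Claim~\ref{cl:mother}. Its
immediate predecessor~$\alpha$ is an $N_m$-node. Since
$\lim_s\ell_m(s)=\infty$, we have $\mu=\alpha\ape\infty$. Define a computable
sequence~$R$ by
\[
R(n,x)=\Psi_{m,u}^{A_u}(n,x)\text{ for the first $\mu$-stage $u$ with }
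\ell_m(u)>\max(n,x).
\]
Suppose that $\Psi_m^A(n,\cdot)=\phi_j$. We have to show that $R_n=^*\phi_j$.
Let~$p$ be the priority of the module $(\alpha,n,j)$.

The module is free at all large stages. Otherwise, it stores some triple
$(\sigma,x,a)$ permanently, and no action of higher priority follows its last
action. Apply Claim~\ref{cl:restraint} to that action. If it is a take, then
$\Psi_m^A(n,x)=a$, and $\phi_j(x)\ne a$ because the module never switches. If
it is a switch, then $\sigma\prec A$, and so $\Psi_m^A(n,x)\ne a=\phi_j(x)$.
Both cases contradict the choice of~$j$.

So for all sufficiently large consecutive $\mu$-stages $u<s$, one of
(T1)--(T3) fails. Condition~(T2) holds for all large~$u$, because~$r$ is
eventually constant and the approximation to~$A$ converges. We show that the
same is true of~(T3). Only finitely many $P$-nodes ever have rank at most~$p$,
so we can treat each such node~$\beta$ separately.

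\emph{Case~1: $\beta$ is to the right of~$g$.} Then its rank is eventually
greater than~$p$.

\emph{Case~2: $\beta$ chooses only finitely many candidates.} Then for
large~$u$, each number protected by~$\beta$ at stage~$s$ was already protected
at the beginning of stage~$u$. It is in~$A_u$ by Claim~\ref{cl:protect}.

\emph{Case~3: Otherwise.} Then~$\beta$ has outcome~$\infty$ infinitely often
and is not to the right of~$g$, so $\beta\ape\infty\prec g$. Let $y<u$ be
protected by~$\beta$ at stage~$s$. As in Case~2, we may assume that~$y$ is not
protected at the beginning of stage~$u$. Then~$y$ is the candidate of~$\beta$
at that time, and it is confirmed at a stage~$w$ with $u\le w<s$. We cannot
have $\beta\prec\alpha$, since then $\beta\ape\infty\preceq\delta_u$,
and~$\beta$ would have no candidate at the beginning of stage~$u$. So
$\mu\preceq\beta$. Since~$\mu$ is still in position~$m$ of
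$M(\beta\ape\infty)$, the mother of~$\beta$ has position at least~$m$ in
$M(\beta)$, and therefore extends~$\mu$. Hence~$w$ is a $\mu$-stage, which
means that $w=u$. Thus~$y$ was attacked before stage~$u$, and $y\in A_u$ by
Claim~\ref{cl:protect}.

We conclude that~(T1) fails for all large consecutive $\mu$-stages. So for
all large~$x$, we have $\Psi_{m,s}^{A_s}(n,x)=R(n,x)$ at every $\mu$-stage~$s$
from the one at which $R(n,x)$ is defined. Taking the limit gives
$\Psi_m^A(n,x)=R(n,x)$. This proves the claim.

\smallskip
We can now prove the three assertions of the theorem. For~(a), let~$m$ be
least such that~$I_m$ is infinite, and take~$\mu$ as in Claim~\ref{cl:mother}.
Let $S(c,y)=\Delta^A(c,y)$ if $c=\la\beta,t\ra$ for a $P$-node~$\beta$ with
mother~$\mu$, and let $S(c,y)=0$ otherwise. By Claim~\ref{cl:Delta},~$S$ is an
$A$-computable sequence with computable columns. Given~$k$, choose $i\ge k$
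in~$I_m$. The final column of the $P_{m,i,k}$-node on~$g$ with mother~$\mu$
shows that~$\psi_k$ does not track~$S$. So~$A$ computes a maximal tower by
Theorem~\ref{thm:medvedev}.

Assertion~(b) follows from Claim~\ref{cl:N} and Theorem~\ref{thm:char}.

For~(c), suppose that~$\gamma$ witnesses that~$A$ is index guessable, and
take~$\theta$ as in Fact~\ref{fa:theta}. Let~$e$ be a computable function such
that $\Phi^X_{e(c)}=\Delta^X(c,\cdot)$ for all $X$ and~$c$. Choose~$k$ with
$\psi_k(c,y)=\theta(e(c),y)$. Then $\psi_k(c,\cdot)$ is total and almost equal
to $\Delta^A(c,\cdot)$ whenever the latter is total and computable. By
hypothesis, there are~$m$ and $i\ge k$ with $i\in I_m$. The requirement
$P_{m,i,k}$ is met by Claims~\ref{cl:Delta} and~\ref{cl:mother}, which is a
contradiction.
\end{proof}

\subsection{Index guessability and the index set}

Applying Theorem~\ref{thm:tree} with $I_m=\{m\}$, we answer the question of
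Lempp et al.

\begin{cor}\label{cor:separation}
There is an oracle that computes no maximal tower and is not index guessable.
\end{cor}

An oracle that computes no maximal tower is low, and hence has the form
$\Phi_e^{\Halt}$. So the following index set describes the whole class.

\begin{thm}\label{thm:complete}
The set~$E$ of all~$e$ such that $\Phi_e^{\Halt}$ is a set that computes no
maximal tower is $\Pi^0_5$-complete.
\end{thm}

\begin{proof}
We first show that~$E$ is~$\Pi^0_5$. For a sequence $S\leT A$ and a computable
sequence~$R$, the statement that~$S_n$ is computable is $\Sigma^0_3[A]$, and
$R_n=^*S_n$ is $\Sigma^0_2[A]$. So ``$R$ tracks~$S$'' is $\Pi^0_3[A]$, and
condition~\eqref{c2} of Theorem~\ref{thm:char} is $\Pi^0_5[A]$, uniformly
in~$A$. Let $L(e,a)$ say that $\Phi_e^{\Halt}$ is a set and that
$\Phi_a^{\Halt}$ is its jump. This predicate is~$\Pi^0_3$. A $\Pi^0_5[A]$
statement is $\Pi^0_4[A']$. So there is a $\Pi^0_5$ predicate $Q(a)$ that is
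equivalent to condition~\eqref{c2} for $A=\Phi_e^{\Halt}$ whenever $L(e,a)$
holds. Hence
\[
e\in E\iff\exists a\,L(e,a)\ \wedge\ \forall a\,[L(e,a)\to Q(a)],
\]
which is~$\Pi^0_5$.

Now let~$Z$ be a $\Pi^0_5$-set. By the $\Sigma^0_2$-completeness of
finiteness, relativized to~$\emptyset''$, there are uniformly $\Sigma^0_3$
sets $Y_{z,m}$ such that $z\in Z$ if and only if $Y_{z,m}$ is finite for
all~$m$. Write
\[
a\in Y_{z,m}\iff\exists b\,\forall x\,\exists y\,H(z,m,a,b,x,y)
\]
with~$H$ computable. Let $I_{z,m}$ be the set of codes of tuples
$(a,b,x_0,\dots,x_{b-1})$ such that $\forall x\,\exists y\,H(z,m,a,b,x,y)$
and, for each $b'<b$, the number~$x_{b'}$ is the least~$x$ with
$\forall y\,\neg H(z,m,a,b',x,y)$. These sets are uniformly~$\Pi^0_2$. The
first coordinate maps $I_{z,m}$ bijectively onto $Y_{z,m}$. Apply
Theorem~\ref{thm:tree} to the family $I_{z,0},I_{z,1},\dots$, and use the
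Limit Lemma to compute from~$z$ an index~$e$ with $A=\Phi_e^{\Halt}$. Then
$z\in Z$ if and only if $e\in E$.
\end{proof}

\begin{remark}
The indices of low sets are those satisfying $\exists a\,L(e,a)$, which is a
$\Sigma^0_4$-condition. Index guessability is~$\Sigma^0_4$ as well. Indeed,
index guessable sets are low, and given~$a$ with $L(e,a)$ and an index
for~$\gamma$, the statement that~$\gamma$ guesses correctly is~$\Pi^0_3$.
By Theorem~\ref{thm:complete}, no condition of this complexity, and not even a
$\Sigma^0_5$-condition, describes the oracles that compute no maximal tower.
\end{remark}

\end{document}
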